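\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,natbib,algorithm}
\usepackage[total={6.45in,8.75in}]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Mean}{\mathbb{E}}
\newcommand{\Loss}{\mathcal{L}}
\def\eop{\hfill $\Box$}

\begin{document}

\title{\Large\textbf{Learning Causal Graphs and Mediation Pathways\\ by Unconstrained Convex Minimization}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inference on interacting mediators starts from an estimate of a directed graph. The standard continuous approach minimizes least squares under a nonconvex acyclicity constraint, and its statistical theory concerns a global minimizer that the algorithms are not known to find. We show that the constraint can be removed. It suffices to replace the trace of the residual covariance matrix by the trace of its $k$th power. This loss is a strictly convex polynomial, so gradient descent minimizes it from any starting point. As $k$ grows, its minimizer converges to the true coefficient matrix of every acyclic linear model with equal error variances, in any dimension and for weights of any sign. We determine exactly which models are recovered. They allow reciprocal feedback and error variances that increase along edges, and every covariance matrix arises from precisely one of them. A diagonal scaling iteration computes the estimator in polynomially many steps, and we prove a dimension-free error bound for its output. We also obtain a finite-sample test for mediators that permits feedback, and a linear programming characterization of nonlinear additive noise models.
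\end{abstract}

\section{Introduction}

Mediation analysis asks which intermediate variables transmit the effect of an exposure to an outcome. When the candidates are genes or brain regions, they act on one another, and the answer depends on an unknown directed graph. \citet{CNL} and \citet{SL} developed inference for individual mediators in this setting. Both begin by estimating a directed acyclic graph (DAG), and their guarantees depend on the success of that step.

\citet{SL} use the method of \citet{Zheng}, which minimizes a least squares loss subject to a smooth equation expressing acyclicity. They prove an oracle inequality for the global minimizer, and leave open the behavior of the solution that is actually computed. The same gap runs through the large literature on continuous structure learning \citep[e.g.,][]{Wei,Ng,Bello}. The programs are nonconvex and have spurious local solutions. \citet{Deng23} proved that a path-following scheme reaches the population optimum for two variables with equal error variances, and posed higher dimensions as an open problem. \citet{Rey} obtained results on the population landscape when all weights are non-negative. The recent finite-sample theory of \citet{Deng26} again concerns global minimizers. To our knowledge, no continuous formulation has been shown to converge globally to the true graph for signed weights and more than two variables.

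Combinatorial methods are better understood. With equal error variances the DAG is identifiable \citep{PB}, and it can be learned by removing one source or sink at a time \citep{GH,CDW}. The sample complexity of such methods is studied by \citet{GTA} and \citet{DKY}, and they extend to variances that increase along the ordering \citep{Park,CK}. They do not cover feedback, which is hard to rule out among brain regions. For cyclic Gaussian models with equal variances, \citet{DHW} give graphical conditions for generic identifiability.

In this article, we show that the problem has a convex formulation. For a covariance matrix $\Sigma$ and an integer $k\ge1$, consider
\begin{equation}\label{eq:loss}
\Loss_k(W;\Sigma)=\tr\Big[\big\{(I-W)\Sigma(I-W)^\top\big\}^k\Big],
\end{equation}
where the free variables are the off-diagonal entries of $W$, and the diagonal is zero. There is no acyclicity constraint, penalty or search over orderings. At $k=1$, the minimizer regresses each variable on all the others, and its support is the undirected conditional independence graph \citep{MB}. We prove that, as $k\to\infty$, the minimizer converges to the directed graph with its weights.

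There are three main results. First, Theorem \ref{thm1} characterizes the models recovered in this way. They include all DAGs with equal or increasing error variances, and also graphs with reciprocal feedback. Every covariance matrix has exactly one representation of this kind, so the class cannot be enlarged without losing identifiability. Second, Theorem \ref{thm2} bounds the error of an explicit algorithm after polynomially many steps. Its constants do not depend on the number of variables, and it applies with feedback and with more variables than observations. Third, Theorem \ref{thm3} gives a test for mediators that controls the family-wise error rate on every graph, cyclic or not. We obtain global convergence by changing the loss, and we make no claim about the algorithm of \citet{Zheng} itself. Nor do we improve on the sample sizes of the combinatorial methods for DAGs.

Some tools have precedents. The induction over sinks follows \citet{GH}. Weighted matrix square roots, with weights chosen by the analyst, are used by \citet{FHT} to identify structural shocks. That they approach a triangular factor as the weights separate is the linear case of a theorem of \citet{CGS}. In our argument, the weights are dual variables of \eqref{eq:loss}, and the optimization itself separates them in the causal order.

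Section \ref{sec:model} states the model and the hypotheses, and Section \ref{sec:loss} motivates the loss. Section \ref{sec:proc} describes the procedures, and Section \ref{sec:theory} gives their guarantees. Section \ref{sec:disc} treats nonlinear models and discusses limitations. The proofs are in the appendix.

\section{Model and Hypotheses}\label{sec:model}

\subsection{Structural equation model}

Let $X=(X_0,\ldots,X_{d+1})^\top$ consist of an exposure $X_0$, potential mediators $X_1,\ldots,X_d$, and an outcome $X_{d+1}$. Put $p=d+2$. After centering, suppose that
\begin{equation}\label{eq:sem}
X=W_0X+\varepsilon,\qquad \mathrm{cov}(\varepsilon)=\Omega_0=\diag(\sigma_0^2,\ldots,\sigma_{d+1}^2)\succ0,
\end{equation}
where $W_0$ has zero diagonal and $I-W_0$ is invertible. Write $\Sigma=\mathrm{cov}(X)$ and $\Theta=\Sigma^{-1}$. We call a pair $(W,\Omega)$ a \emph{representation} of $\Sigma$ if $W$ has zero diagonal, $\Omega=\diag(\sigma_j^2)\succ0$, and $(I-W)\Sigma(I-W)^\top=\Omega$.

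The graph of $W$ has an edge $j\to i$ when $W_{ij}\neq0$. A \emph{component} is a strongly connected component of this graph. Contracting each component to a point leaves a DAG. We call $(W,\Omega)$ \emph{admissible} under the following conditions.
\begin{enumerate}[({A}1)]
\item For each component $C$, there is a positive vector $w_C$ such that $(I-W_{CC})\diag(w_C)$ is symmetric and positive definite.
\item $\sigma_j\le\sigma_i$ for every edge $j\to i$.
\end{enumerate}
Every DAG satisfies (A1), because its components are single nodes. Equal variances satisfy (A2). Inside a larger component, (A1) is a detailed balance condition, $W_{ij}w_j=W_{ji}w_i$. It holds for two mediators that act on each other with coefficients $a,b$ when $0<ab<1$. It also holds for symmetric interactions with all eigenvalues below one, and for network autoregressions with a row-normalized symmetric adjacency matrix and a coefficient in $(-1,1)$. It excludes a cycle whose edges run in only one direction. Edges between components are unrestricted, and faithfulness is not assumed.

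\subsection{Mediation hypotheses}

Following \citet{SL}, we call $X_q$, $1\le q\le d$, a significant mediator if it is both a descendant of $X_0$ and an ancestor of $X_{d+1}$. The null hypothesis $H_0(q)$ states that it is not. This definition remains meaningful with cycles. For a binary matrix $B$, let $B^*$ be the Boolean sum of its first $p-1$ Boolean powers. If $B$ is the support of $W_0$, then $H_0(q)$ fails exactly when $B^*_{q,0}=B^*_{d+1,q}=1$.

\section{Loss Functions}\label{sec:loss}

\subsection{Least squares}

The residual vector $X-WX$ has covariance matrix $R(W)=(I-W)\Sigma(I-W)^\top$. For a DAG with equal variances, $W_0$ minimizes $\tr R(W)$ among acyclic matrices \citep{LB}. The constraint is essential for this loss. If $X_1=\varepsilon_1$ and $X_2=aX_1+\varepsilon_2$, the unconstrained minimizer has $W_{21}=a$ and $W_{12}=a/(1+a^2)$. The trace ignores the correlation between residuals, so it rewards regressing a cause on its effect.

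\subsection{Powers of the residual covariance}

The largest eigenvalue of $R(W)$ behaves differently. In the same example, suppose $R(W)\preceq\sigma^2I$, where $\sigma^2$ is the common error variance. The second residual has variance at least $\sigma^2$, with equality only if it is $\varepsilon_2$. Hence $W_{21}=a$ and $R_{22}=\sigma^2$. A diagonal entry that attains the largest eigenvalue forces the rest of its row to vanish. So the first residual is uncorrelated with $\varepsilon_2$, which gives $W_{12}=0$. A convex constraint has oriented the edge.

The loss \eqref{eq:loss} is a smooth version of this criterion. It is the $2k$th power of the Schatten $2k$-norm of $(I-W)\Sigma^{1/2}$. That norm is strictly convex \citep{McC}, so $\Loss_k(\cdot\,;\Sigma)$ is a strictly convex, coercive polynomial when $\Sigma\succ0$. Denote its unique minimizer by $W_k(\Sigma)$. Its gradient is the off-diagonal part of $-2kR(W)^{k-1}(I-W)\Sigma$. As for any smooth, coercive and strictly convex function, gradient descent with backtracking converges to $W_k(\Sigma)$ from every initial value.

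\section{Estimation and Testing Procedures}\label{sec:proc}

\subsection{The complete algorithm}

For large $k$, the loss is poorly conditioned. Algorithm \ref{alg} avoids this difficulty by iterating on $p$ dual variables. Each step requires one symmetric eigendecomposition.

\begin{algorithm}[t]
\caption{Diagonal scaling for the minimizer of \eqref{eq:loss}.}\label{alg}
\begin{description}
\item[Input:] A matrix $\widehat\Theta\succ0$, an integer $k\ge2$, and a number of steps $N$.
\item[Step 1.] Set $\eta=1/(2k-1)$ and $u=(1,\ldots,1)^\top$. Write $U=\diag(u)$.
\item[Step 2.] Repeat $N$ times, simultaneously for all $j$,
\[
u_j\leftarrow u_j^2\Big/\big[(U\widehat\Theta U)^{(1+\eta)/2}\big]_{jj}.
\]
\item[Step 3.] Compute $\widehat A=(U\widehat\Theta U)^{(1+\eta)/2}U^{-1}$.
\item[Output:] The matrix $\widehat W$ with $\widehat W_{ij}=-\widehat A_{ij}$ for $i\ne j$, and zero diagonal.
\end{description}
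\end{algorithm}

\begin{prop}\label{prop1}
For every $\widehat\Theta\succ0$, the update in Step 2 is a contraction with factor $1-\eta$ in the metric $\|\log u-\log u'\|_\infty$. At its fixed point, $\widehat A=I-W_k(\widehat\Theta^{-1})$.
\end{prop}

\subsection{A test for mediators}\label{sec:test}

Let $S$ be the sample covariance matrix of $n\ge2$ independent observations. For $i\neq j$, solve the convex program
\[
T_{ij}=\frac{1}{S_{00}}\inf\Big[\lambda_{\max}\{(I-W)S(I-W)^\top\}:\ \diag(W)=0,\ W_{ij}=0\Big].
\]
Let $c_\alpha$ be the upper $\alpha$-quantile of $\lambda_{\max}(S^*)/S^*_{00}$, where $S^*$ is a $p\times p$ Wishart matrix with identity scale and $n-1$ degrees of freedom. Put $\widehat B_{ij}=1$ if $T_{ij}>c_\alpha$, and $\widehat B_{ij}=0$ otherwise. Reject $H_0(q)$ when $\widehat B^*_{q,0}=\widehat B^*_{d+1,q}=1$. The test does not select a graph first. \citet{SD} also account for uncertainty about the graph, by inverting tests over the orderings of an acyclic model.

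\section{Theory}\label{sec:theory}

\subsection{Exact recovery}

\begin{thm}\label{thm1}
Let $\Sigma\succ0$.
\begin{enumerate}[(i)]
\item $\Sigma$ has exactly one admissible representation, denoted by $(W(\Sigma),\Omega(\Sigma))$.
\item $W_k(\Sigma')\to W(\Sigma)$ as $k\to\infty$ and $\Sigma'\to\Sigma$. In particular, under model \eqref{eq:sem}, $W_k(\Sigma)\to W_0$ if and only if $(W_0,\Omega_0)$ is admissible.
\item If $W_0$ satisfies (A1) and $\Omega_0=\sigma^2I$, then $W_0$ is the unique minimizer of $\lambda_{\max}\{R(W)\}$ over all matrices with zero diagonal. The minimum is $\sigma^2$.
\end{enumerate}
\end{thm}

For a DAG with equal variances, $W_0$ is the global solution of the population least squares problem under the acyclicity constraint. Part (ii) reaches this solution through convex problems alone, in every dimension. Part (iii) obtains it from a single semidefinite program. Part (i) contains the identifiability results for equal and increasing variances, and extends them to feedback. It also describes what is estimated when the assumptions fail.

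\subsection{Error bound for the computed estimator}

Say that a component $C'$ \emph{covers} $C$ if the contracted DAG has an edge from $C$ to $C'$ and no longer path between them. Let $L$ be the number of edges in a longest path of the contracted DAG. We use two quantitative conditions, with $\kappa\ge1$ and $0<\beta\le1$.
\begin{enumerate}[({A}1)]
\setcounter{enumi}{2}
\item The eigenvalues of $\Theta$ lie in $[\kappa^{-1},\kappa]$.
\item Each component has at most $m$ nodes. Every edge inside a component has absolute weight at least $\beta$. Whenever $C'$ covers $C$, some edge from $C$ to $C'$ has absolute weight at least $\beta$.
\end{enumerate}
For a DAG, $m=1$, and (A4) concerns only the edges of the transitive reduction. The other edges may be arbitrarily weak. The degrees are unrestricted.

\begin{thm}\label{thm2}
Suppose $(W_0,\Omega_0)$ satisfies (A1) to (A4). There are $c_1,c_2>0$, depending only on $(\kappa,\beta,m)$, with the following property. Let $k\ge2$, and suppose that
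\[
(1+\tau)^{-1}\Theta\preceq\widehat\Theta\preceq(1+\tau)\Theta,\qquad
\Delta:=\tau+\frac{(L+1)\log k}{k}\le c_1 .
\]
Then, for every $N\ge2k\log(2k)$, the rows of the output of Algorithm \ref{alg} satisfy
\[
\max_j\|\widehat W_j-W_{0,j}\|_2\le c_2\Delta .
\]
The same bound holds for $W_k(\widehat\Theta^{-1})$. For a DAG, one can take $c_1=c_1'\beta^4$ and $c_2=c_2'\beta^{-2}$, where $c_1',c_2'$ depend only on $\kappa$. In that case, sorting the entries of $u$ in increasing order gives a true causal ordering.
\end{thm}

The theorem is deterministic. For fixed $(\kappa,\beta,m)$ and exact input, accuracy $\epsilon$ requires $O\{(L+1)\epsilon^{-1}\log^2((L+2)/\epsilon)\}$ steps. Increasing $k$ does not inflate the statistical term $\tau$.

For sparse problems we use a result of \citet[Theorem 1]{SZ}. Suppose the observations are independent $N(0,\Sigma)$, the spectrum of $\Theta$ is bounded away from zero and infinity, each row of $\Theta$ has at most $s$ nonzero entries, $p\to\infty$, and $s^2\log p=o(n)$. Then their symmetric scaled lasso estimator, which is computed by convex programs, satisfies $\|\widehat\Theta-\Theta\|_2=O_P(s\sqrt{\log p/n})$.

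\begin{coro}\label{coro}
In this setting, suppose (A1) to (A4) hold with fixed $(\kappa,\beta,m)$. Run Algorithm \ref{alg} with that estimator, $k\ge(L+1)\sqrt n\log(np)$ and $N\ge2k\log(2k)$. Then
\[
\max_j\|\widehat W_j-W_{0,j}\|_2=O_P\big(s\sqrt{\log p/n}\big).
\]
With probability tending to one, the graph $\{|\widehat W_{ij}|>\beta/2\}$ has the same ancestor relations as $W_0$, and hence the same significant mediators.
\end{coro}

One may always replace $L+1$ by $p$ when choosing $k$. Without sparsity, the inverse sample covariance gives the rate $\sqrt{p/n}$ when $p=o(n)$.

For a DAG, the corollary supplies the ancestor condition on which the test of \citet{SL} relies, and it does so for a computed estimator. Their oracle estimator is the lasso fitted along a true ordering, and it can now be computed from the ordering given by $u$. No global nonconvex minimization or omega-min condition is needed.

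\subsection{Size and consistency of the test}

\begin{thm}\label{thm3}
Suppose that in \eqref{eq:sem} the errors are $N(0,\sigma^2I)$ and the exposure has no parents. For every such $W_0$, every $p$ and every $n\ge2$, the test in Section \ref{sec:test} rejects some true $H_0(q)$ with probability at most $\alpha$. If $W_0$ is fixed and satisfies (A1), then it rejects every false $H_0(q)$ with probability tending to one as $n\to\infty$.
\end{thm}

\section{Discussion}\label{sec:disc}

A convex characterization also exists for nonlinear models. Suppose $X_j=f_j(X_{\mathrm{pa}(j)})+\varepsilon_j$ on a DAG, with $\Mean X_j^2<\infty$. Let the errors be independent, with mean zero and common variance $\sigma^2>0$. The graph, the functions and the error distributions are all unknown.

\begin{prop}\label{prop2}
Among all joint laws of $(X,Z)$ in which $X$ has its observed law, consider
\[
\text{maximize }\ \min_j\Mean(X_jZ_j)\quad\text{subject to}\quad \Mean(Z_j\mid Z_{-j})=0,\ \ \Mean Z_j^2\le1\ \text{ for all }j.
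\]
The maximum is $\sigma$, and the unique maximizer has $Z=\varepsilon/\sigma$ almost surely.
\end{prop}

This is an infinite-dimensional linear program in the joint law. Its solution gives every structural function, since $f_j(X_{\mathrm{pa}(j)})=X_j-\sigma Z_j$. We have no finite-sample theory for it.

Several limitations remain. Like other methods based on error variances, ours depends on the units of measurement. By Theorem \ref{thm1}(i), conditions (A1) and (A2) cannot be checked from second moments, so they must be justified by the application. The polynomial step count is proved for Algorithm \ref{alg}, and not for gradient descent on $W$. It counts exact matrix operations. The entries of $\log u$ can be of order $k$, so an implementation needs extended precision or an eigensolver suited to graded matrices. We give no rate for the power in Theorem \ref{thm3}, and we report no numerical experiments.

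\appendix
\section{Appendix}

We first give three supporting lemmas, and then prove the results in the order stated. The matrix norm $\|\cdot\|$ is the spectral norm, and functions of vectors act entrywise. We use the L\"owner--Heinz inequality: $0\preceq P\preceq P'$ implies $P^a\preceq (P')^a$ for $0\le a\le1$ \citep[Chapter V]{Bhatia}.

\subsection{Supporting lemmas}

Fix $\Theta=\Sigma^{-1}\succ0$ and $\eta=1/(2k-1)$, with $k\ge2$. For $x\in\mathbb R^p$, define
\[
u=e^x,\quad U=\diag(u),\quad H=(U\Theta U)^{1/2},\quad r_j(x)=\log H_{jj}-x_j,\quad F^a_j(x)=2x_j-\log[H^{2a}]_{jj}.
\]
Thus $F^{1/2}(x)=x-r(x)$. The map $F=F^{(1+\eta)/2}$ is Step 2 of Algorithm \ref{alg} on the logarithmic scale, with input $\Theta$.

\begin{lemma}\label{lem:scale}
\begin{enumerate}[(a)]
\item For $1/2\le a<1$, the map $F^a$ is $(2-2a)$-Lipschitz in $\|\cdot\|_\infty$.
\item For each $z\in\mathbb R^p$, the equation $\eta x+r(x)=z$ has a unique solution $x(z)$, and $\eta\|x(z)-x(z')\|_\infty\le\|z-z'\|_\infty$.
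\item Under (A3), $\kappa^{-\theta/2}U^\theta\preceq H^\theta\preceq\kappa^{\theta/2}U^\theta$ for $0\le\theta\le2$. Moreover,
\[
\|r(x)\|_\infty\le\tfrac12\log\kappa,\qquad \|x-F(x)-\eta x-r(x)\|_\infty\le\tfrac32\eta\log\kappa .
\]
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof}: For $y>0$, we have $y^a=\pi^{-1}\sin(\pi a)\int_0^\infty y(y+t)^{-1}t^{a-1}dt$. Also, $H^2(H^2+tI)^{-1}=U(U^2+t\Sigma)^{-1}U$. Therefore
\[
\exp\{-F_j^a(x)\}=\frac{\sin(\pi a)}{\pi}\int_0^\infty\big[(U^2+t\Sigma)^{-1}\big]_{jj}\,t^{a-1}dt .
\]
The integrand is nonincreasing in every $u_i$, so $F^a$ preserves the coordinatewise order. In addition, $F^a(x+c\mathbf1)=F^a(x)+(2-2a)c\mathbf1$. Applying both facts to $x\le x'+\|x-x'\|_\infty\mathbf1$, and then exchanging $x$ and $x'$, proves (a). This last step is the argument of \citet{CT}.

The equation in (b) is $(1+\eta)x=F^{1/2}(x)+z$. Since $F^{1/2}$ is $1$-Lipschitz, the contraction principle gives existence, uniqueness and the stated bound.

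The first claim in (c) follows from $\kappa^{-1}U^2\preceq H^2\preceq\kappa U^2$. Taking $\theta=1$ bounds $r$. The function $\phi(\theta)=\log[H^\theta]_{jj}$ is convex and $\phi(0)=0$. Hence
\[
(1+\eta)\phi(1)\le\phi(1+\eta)\le(1-\eta)\phi(1)+\eta\phi(2).
\]
Here $\phi(1)=x_j+r_j$, $\phi(2)=2x_j+\log\Theta_{jj}$, and $\phi(1+\eta)=2x_j-F_j$. So $x_j-F_j-\eta x_j-r_j$ lies between $\eta r_j$ and $\eta(\log\Theta_{jj}-r_j)$.
\eop

\begin{lemma}\label{lem:rigid}
Let $(W,\Omega)$ be an admissible representation of $\Sigma$, and put $A=I-W$. Let $C$ be a component with no outgoing edges, and let $\sigma^2$ be its common error variance. If $A'$ has unit diagonal and $A'\Sigma A'^\top\preceq\sigma^2I$, then $A'$ and $A$ agree in all rows and all columns indexed by $C$.
\end{lemma}

\noindent\textbf{Proof}: The matrix $\Gamma=\sigma^{-1}A'A^{-1}\Omega^{1/2}$ has $\|\Gamma\|\le1$, and $A'=\sigma\Gamma\Omega^{-1/2}A$. The columns of $A$ in $C$ vanish outside the rows in $C$, so $A'_{CC}=\Gamma_{CC}A_{CC}$. Let $P=A_{CC}\diag(w_C)\succ0$. Since $A$ and $A'$ both have unit diagonal, $\tr(\Gamma_{CC}P)=\tr P$.

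Expand this identity in an orthonormal eigenbasis of $P$, padding the vectors with zeros. Each basis vector $z$ has $z^\top\Gamma z\le1$, so equality holds for all of them. As $\|\Gamma\|\le1$, this forces $\Gamma z=\Gamma^\top z=z$. Thus $\Gamma$ agrees with $I$ in the rows and columns indexed by $C$, and the claim follows.
\eop

\medskip
The next lemma is a columnwise version of the relative perturbation bound of \citet{Li}.

\begin{lemma}\label{lem:polar}
Let $V\succ0$, let $B_1,B_2$ be invertible, and write $D=B_1VB_2=Q(D^\top D)^{1/2}$ with $Q$ orthogonal. For every unit eigenvector $z$ of $V$, both $\|(Q-I)z\|_2$ and $\|(Q^\top-I)z\|_2$ are at most
\[
\|(B_1-I)z\|_2+\|(B_1^{-\top}-I)z\|_2+\|(B_2^\top-I)z\|_2+\|(B_2^{-1}-I)z\|_2 .
\]
\end{lemma}

\noindent\textbf{Proof}: Let $Vz=vz$. Take a singular value decomposition $D=\sum_l\lambda_lf_lg_l^\top$, so that $Q=\sum_lf_lg_l^\top$. For each triple $(\lambda,f,g)$, the equations $Dg=\lambda f$ and $D^\top f=\lambda g$ give
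\[
vz^\top B_2g=\lambda z^\top B_1^{-1}f,\qquad vz^\top B_1^\top f=\lambda z^\top B_2^{-\top}g .
\]
Subtracting yields
\[
(v+\lambda)z^\top(f-g)=vz^\top\{(B_2-I)g-(B_1^\top-I)f\}+\lambda z^\top\{(B_2^{-\top}-I)g-(B_1^{-1}-I)f\}.
\]
Divide by $v+\lambda$, bound both resulting coefficients by one, and take the Euclidean norm over $l$. The right side is at most the stated sum. The left side is $(2-2z^\top Qz)^{1/2}$, which equals both $\|(Q-I)z\|_2$ and $\|(Q^\top-I)z\|_2$.
\eop

\subsection{Proof of Proposition \ref{prop1}}

We omit the hats. Lemma \ref{lem:scale}(a) with $a=(1+\eta)/2$ gives the contraction. At the fixed point, $[H^{1+\eta}]_{jj}=u_j$, so $A=H^{1+\eta}U^{-1}$ has unit diagonal. Since $U^{-1}\Sigma U^{-1}=H^{-2}$,
\begin{equation}\label{eq:R}
R=A\Sigma A^\top=H^{2\eta},\qquad R^{k-1}A\Sigma=H^{1+(2k-1)\eta}U^{-1}\Sigma=H^2U^{-1}\Sigma=U .
\end{equation}
The last matrix is diagonal. So the gradient of the convex function $\Loss_k$ vanishes at $I-A$.
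\eop

\subsection{Proof of Theorem \ref{thm1}}

\textbf{Step 1: uniqueness.} Let $(W,\Omega)$ and $(W',\Omega')$ be admissible representations of $\Sigma$. Put $A=I-W$ and $A'=I-W'$. Let $\sigma^2$ be the largest entry of $\Omega$ and $\Omega'$, and assume it occurs in $\Omega$. By (A2), some component $C$ of $W$ has no outgoing edges and has variance $\sigma^2$.

Lemma \ref{lem:rigid} shows that $A$ and $A'$ agree in the rows and columns in $C$. Hence $\Omega$ and $\Omega'$ agree on $C$, and neither graph has an edge leaving $C$. Both pairs therefore restrict to admissible representations of the covariance matrix of the remaining variables. Induction on the number of variables gives uniqueness.

The same induction proves (iii). Indeed, the inequality $A'\Sigma A'^\top\preceq\sigma^2I$ passes to the remaining variables once $C$ is deleted, and so it forces $A'=I-W_0$.

\medskip\noindent
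\textbf{Step 2: existence and convergence.} Take any sequences $k_\nu\to\infty$ and $\Sigma_\nu\to\Sigma$. We may assume that every $\Sigma_\nu^{-1}$ satisfies (A3) with a common $\kappa$. Let $u$ be the fixed point for $(k_\nu,\Sigma_\nu)$, with the index $\nu$ suppressed, and let $A_\nu=I-W_{k_\nu}(\Sigma_\nu)$. By Lemma \ref{lem:scale}(c), $\eta\log u$ is bounded. Together with \eqref{eq:R}, the same lemma gives
\[
\kappa^{-\eta}U^{2\eta}\preceq A_\nu\Sigma_\nu A_\nu^\top\preceq\kappa^{\eta}U^{2\eta}.
\]
In particular, $A_\nu$ is bounded. Any subsequence has a further subsequence along which $A_\nu\to A$, each $u_j^\eta\to\sigma_j\in(0,\infty)$, and each ratio $u_i/u_j$ converges in $[0,\infty]$. The limit $A$ has unit diagonal and satisfies $A\Sigma A^\top=\diag(\sigma_j^2)$, so it is invertible.

The matrix $A_\nu U=H^{1+\eta}$ is symmetric, that is, $(A_\nu)_{ij}=(A_\nu)_{ji}u_i/u_j$. Thus $A_{ij}\ne0$ implies $\lim u_i/u_j>0$. Since $\eta\to0$, it also implies $\sigma_i\ge\sigma_j$, which is (A2).

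It follows that, within a component $C$ of $I-A$, all ratios have finite positive limits. Fix $j\in C$ and put $w_C=\lim u_C/u_j$. Then $A_{CC}\diag(w_C)$ is a limit of symmetric positive definite matrices. It is nonsingular, because $A$ is invertible and block triangular with respect to its components. This proves (A1).

So an admissible representation exists, and by Step 1 every limit point of $I-A_\nu$ is $W(\Sigma)$. This proves (i) and the convergence in (ii). Finally, $W_0=W(\Sigma)$ implies $\Omega_0=\Omega(\Sigma)$, which gives the equivalence in (ii).
\eop

\subsection{Proof of Theorem \ref{thm2}}

\textbf{Outline of the proof}: We define a function $h(x)$ that is small when the weights $u=e^x$ increase steeply between components and are nearly balanced inside them. Step 1 shows that small $h$ makes $HU^{-1}$ close to the true factor of $\Theta$. Step 2 shows that, locally, $h$ is controlled by the error in the diagonal of this matrix. Step 3 makes that estimate global by a continuation argument. Step 4 bounds the error of $\widehat W$. The constants in $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend only on $(\kappa,\beta,m)$.

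\medskip\noindent
\textbf{Notation.} Let $G=\Omega_0^{-1/2}(I-W_0)$, so that $G^\top G=\Theta$. The singular values of $G$ lie in $[\kappa^{-1/2},\kappa^{1/2}]$. So do those of each $G_{CC}$, because $G$ is block triangular. Normalize each $w_C$ to have largest entry one, and put $P_C=G_{CC}\diag(w_C)$. This matrix is symmetric positive definite, as the variances are constant on $C$. Since $P_C^2=\diag(w_C)G_{CC}^\top G_{CC}\diag(w_C)$,
\[
\kappa^{-1/2}\diag(w_C)\preceq P_C\preceq\kappa^{1/2}\diag(w_C).
\]
Hence $G_{jj}=1/\sigma_j\in[\kappa^{-1/2},\kappa^{1/2}]$, and $|W_{0,ij}|\le\kappa$. Along an edge inside $C$, we have $w_i/w_j=W_{0,ij}/W_{0,ji}\ge\beta/\kappa$. So $w_j\ge(\beta/\kappa)^{m-1}$ for all $j$, and $\lambda_{\min}(P_C)\gtrsim1$.

Given $x$, put $t_C=\min_{j\in C}u_j/w_j$, and write $u_j=t_Cw_j(1+\xi_j)$ for $j\in C$. Define
\[
\delta(x)=\max_j\xi_j,\qquad \gamma(x)=\max_{C\to C'}t_C/t_{C'},\qquad h(x)=\gamma(x)+\delta(x).
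\]
The second maximum is over edges of the contracted DAG, and is zero if there are none. The function $h$ is continuous. Finally, let $\rho(x)=r(x)+\log\sigma$, where $\sigma=(\sigma_j)$.

\medskip\noindent
\textbf{Step 1: the polar factor.} Assume $h=h(x)\le1/2$. Fix a component $C$. Let $\Pi$ consist of the columns of $I$ indexed by $C$, and write $\Xi=\diag(\xi_C)$ and $U_C=\diag(u_C)$. Define
\[
g=G^{-1}\Pi G_{CC}-\Pi .
\]
Then $\|g\|\lesssim1$, and $g$ vanishes outside the rows of descendants of $C$ that are not in $C$. Each such node $i$ satisfies $t_C/u_i\lesssim\gamma$. Hence
\begin{equation}\label{eq:g}
\Pi^\top U^{-1}g=0,\qquad t_C\|U^{-1}g\|\lesssim\gamma .
\end{equation}

Let $V$ be block diagonal with blocks $t_CP_C$, and write $GU=VB$. We have
\[
B^{-1}\Pi=\Pi(I+\Xi)^{-1}+t_CU^{-1}g\diag(w_C),\qquad \Pi^\top B=t_C^{-1}P_C^{-1}\Pi^\top GU .
\]
The $C$ block of $\Pi^\top B$ is $I+\Xi$. Its other nonzero columns belong to parents $j$ of $C$, for which $u_j\le2\gamma t_C$. Thus $\|(B^{-1}-I)\Pi\|\lesssim h$ and $\|\Pi^\top(B-I)\|\lesssim h$.

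Apply Lemma \ref{lem:polar} to an orthonormal basis of eigenvectors of $V$ supported on $C$. For any symmetric $B_1\succ0$ with $\|B_1^{\pm1}-I\|\le\tau$, the orthogonal polar factor $Q$ of $B_1GU$ satisfies
\begin{equation}\label{eq:Q}
\|(Q-I)\Pi\|+\|(Q^\top-I)\Pi\|\lesssim h+\tau .
\end{equation}

For the rest of Steps 1 and 2, take $B_1=I$, so that \eqref{eq:Q} holds with $\tau=0$. Then $GU=QH$. Put $Z=HU^{-1}=Q^\top G$. Its diagonal entries are $Z_{jj}=e^{r_j}$, and both $Z_{jj}$ and $G_{jj}$ lie in $[\kappa^{-1/2},\kappa^{1/2}]$. So $|\rho_j|$ and $|Z_{jj}-G_{jj}|$ are within constant factors of each other. By \eqref{eq:Q},
\begin{equation}\label{eq:upper}
\|\rho(x)\|_\infty\lesssim h(x)\qquad\text{whenever }h(x)\le1/2 .
\end{equation}

\medskip\noindent
\textbf{Step 2: a local converse.} We show that there is $h_0\in(0,1/2]$, depending only on $(\kappa,\beta,m)$, such that
\begin{equation}\label{eq:lower}
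h(x)\lesssim\|\rho(x)\|_\infty\qquad\text{whenever }h(x)\le h_0 .
\end{equation}

The definition of $g$ gives $Z\Pi=Q^\top\Pi G_{CC}-Zg$. Since $ZU=H$ is symmetric, we also have $\Pi^\top Zg=U_C(Z\Pi)^\top U^{-1}g$. Substituting the first identity in the second, and using $\Pi^\top U^{-1}g=0$, we obtain
\[
Z_{CC}=(Q_{CC})^\top G_{CC}+U_CJ-U_CG_{CC}^\top\Pi^\top(Q-I)U^{-1}g,\qquad J=g^\top U^{-1}HU^{-1}g .
\]
The last term is $O(h^2)$ by \eqref{eq:g} and \eqref{eq:Q}. Lemma \ref{lem:scale}(c) gives
\begin{equation}\label{eq:J}
\kappa^{-1/2}g^\top U^{-1}g\preceq J\preceq\kappa^{1/2}g^\top U^{-1}g,
\end{equation}
and hence $\|U_CJ\|\lesssim\gamma$. Orthogonality of $Q$ implies
\[
Q_{CC}+(Q_{CC})^\top=2I-\Pi^\top(Q-I)^\top(Q-I)\Pi .
\]
So $(Q_{CC})^\top=I+K+O(h^2)$, where $K$ is skew-symmetric and $\|K\|\lesssim h$. Writing $P=P_C$, we arrive at
\begin{equation}\label{eq:key}
Z_{CC}\diag(w_C)=P+KP+U_CJ\diag(w_C)+O(h^2).
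\end{equation}

We first bound $\gamma$. Since $\tr(KP)=0$, the trace of \eqref{eq:key} yields
\[
\sum_{j\in C}w_ju_jJ_{jj}\lesssim\|\rho\|_\infty+h^2 .
\]
If $\gamma>0$, choose an edge $C\to C'$ with $t_C/t_{C'}=\gamma$. Then $C'$ covers $C$, because a longer path would give $t_C/t_{C'}\le\gamma^2$. In the rows indexed by $C'$, the identity $G(\Pi+g)=\Pi G_{CC}$ therefore reads $G_{C'C}+G_{C'C'}g_{C'}=0$. By (A4), $\|g_{C'}\|_F\ge\beta/\kappa$. From \eqref{eq:J},
\begin{equation}\label{eq:gamma}
\beta^2\gamma\lesssim\sum_{j\in C}\sum_{i\in C'}w_jg_{ij}^2\frac{u_j}{u_i}\lesssim\|\rho\|_\infty+h^2 .
\end{equation}

We next bound $\delta$. Let $C$ be any component, and put $\zeta=\|\rho\|_\infty+\gamma+h^2$. The diagonal of \eqref{eq:key} shows that $(KP)_{jj}=O(\zeta)$. Multiplying \eqref{eq:key} on the right by $I+\Xi$ gives
\[
H_{CC}/t_C=P+KP+P\Xi+O(\zeta).
\]
The left side is symmetric, so
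\begin{equation}\label{eq:syl}
KP+PK=\Xi P-P\Xi+O(\zeta).
\end{equation}
Take the Frobenius inner product with $K$. On the left we get at least $2\lambda_{\min}(P)\|K\|_F^2$. On the right, $\langle K,\Xi P-P\Xi\rangle=2\tr(KP\Xi)=O(\zeta\|\Xi\|)$. Thus
\[
\|K\|^2\lesssim\zeta(\|K\|+\|\Xi\|).
\]
The $(i,j)$ entry of $\Xi P-P\Xi$ is $(\xi_i-\xi_j)P_{ij}$. We have $|P_{ij}|\gtrsim1$ along the edges of $C$, these edges connect $C$, and $\min_{j\in C}\xi_j=0$. So \eqref{eq:syl} also gives $\|\Xi\|\lesssim\|K\|+\zeta$. The two inequalities imply $\|K\|\lesssim\zeta$, and then $\|\Xi\|\lesssim\zeta$.

Hence $\delta\lesssim\zeta$. Together with \eqref{eq:gamma}, this gives $h\lesssim\|\rho\|_\infty+h^2$, which proves \eqref{eq:lower} for small enough $h_0$.

\medskip\noindent
\textbf{Step 3: continuation.} Take $c_1\le\min(1,h_0/2)$, and note that $\eta\le\Delta$. Hats denote quantities computed from $\widehat\Theta$, whose eigenvalues lie in $[(2\kappa)^{-1},2\kappa]$. Let $x=\log u$ be the final iterate. By Proposition \ref{prop1} and the choice of $N$,
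\[
\|x-\widehat F(x)\|_\infty\le(1-\eta)^N\|\widehat F(0)\|_\infty\le\eta\log(2\kappa).
\]
This bound also holds at the fixed point, so what follows covers $W_k(\widehat\Theta^{-1})$ as well. The L\"owner--Heinz inequality gives $\|\widehat r(x)-r(x)\|_\infty\le\tau/2$. With Lemma \ref{lem:scale}(c), we conclude that $z_1=\eta x+r(x)$ satisfies $\|z_1\|_\infty\lesssim\Delta$.

We now construct a reference point. Let $\ell_j\le L$ be the length of a longest path in the contracted DAG that ends at the component of $j$. Put
\[
y_j=\eta^{-1}\log\sigma_j+\log w_j+\ell_j\log(1/\eta).
\]
Then $\delta(y)=0$, and $\gamma(y)\le\eta$ by (A2). Also, $\|\eta y-\log\sigma\|_\infty\lesssim\Delta$, and $\|\rho(y)\|_\infty\lesssim\eta$ by \eqref{eq:upper}. So $z_0=\eta y+r(y)$ satisfies $\|z_0\|_\infty\lesssim\Delta$.

For $0\le\theta\le1$, let $x_\theta$ solve $\eta x_\theta+r(x_\theta)=z_\theta$, where $z_\theta=(1-\theta)z_0+\theta z_1$. By Lemma \ref{lem:scale}(b), this is a continuous path from $y$ to $x$, and $\eta\|x_\theta-y\|_\infty\lesssim\Delta$. Consequently, uniformly in $\theta$,
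\begin{equation}\label{eq:path}
\|\eta x_\theta-\log\sigma\|_\infty\lesssim\Delta,\qquad \|\rho(x_\theta)\|_\infty=\|z_\theta-\eta x_\theta+\log\sigma\|_\infty\lesssim\Delta .
\end{equation}
If $c_1$ is small enough, \eqref{eq:lower} and \eqref{eq:path} show that $h(x_\theta)\le h_0$ implies $h(x_\theta)\le h_0/2$. The path starts with $h(y)\le\eta\le h_0/2$. By continuity, $h(x_\theta)\le h_0/2$ for all $\theta$. Applying \eqref{eq:lower} at $\theta=1$ gives $h(x)\lesssim\Delta$.

\medskip\noindent
\textbf{Step 4: the coefficient error.} Let $B_1=(G^{-\top}\widehat\Theta G^{-1})^{1/2}$. Then $\|B_1^{\pm1}-I\|\le\tau$, and $B_1GU$ has polar decomposition $\widehat Q\widehat H$. Therefore
\[
\widehat A=\widehat H^{1+\eta}U^{-1}=\widehat H^\eta\widehat Q^\top B_1G .
\]
Lemma \ref{lem:scale}(c) and \eqref{eq:path} give $\|\widehat H^\eta-\Omega_0^{1/2}\|\lesssim\Delta$. By \eqref{eq:Q}, each row of $\widehat Q^\top$ is within $O(h(x)+\tau)$ of the corresponding row of $I$. Thus each row of $\widehat A$ is within $O(h(x)+\Delta)$ of the corresponding row of $\Omega_0^{1/2}G=I-W_0$. Discarding the diagonal entry cannot increase this error, which proves the bound.

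For a DAG, $w_j=1$ and $\delta=0$. Then all implied constants up to and including \eqref{eq:gamma}, and those in \eqref{eq:path} and Step 4, depend only on $\kappa$. Inequality \eqref{eq:gamma} becomes $\beta^2h\lesssim\|\rho\|_\infty+h^2$. So we may take $h_0$ proportional to $\beta^2$, with $h\lesssim\beta^{-2}\|\rho\|_\infty$ in \eqref{eq:lower}. Step 3 then applies when $\Delta\le c_1'\beta^4$, and gives $h(x)\lesssim\beta^{-2}\Delta$. Finally, $\gamma(x)<1$ means that $u_j<u_i$ for every edge $j\to i$.
\eop

\subsection{Proof of Corollary \ref{coro}}

With probability tending to one, $\kappa\|\widehat\Theta-\Theta\|\le1/2$, and we may then take $\tau=2\kappa\|\widehat\Theta-\Theta\|$. The choice of $k$ gives $(L+1)\log k/k=O(n^{-1/2})$. Theorem \ref{thm2} yields the rate.

Once the error is below $\beta/2$, thresholding retains no false edge. By (A4), it retains every edge inside a component, and at least one edge for each covering pair. These edges generate all ancestor relations.
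\eop

\subsection{Proof of Theorem \ref{thm3}}

The matrix $S_\varepsilon=(I-W_0)S(I-W_0)^\top$ is the sample covariance of the errors. Since the exposure has no parents, $S_{00}=(S_\varepsilon)_{00}$. Hence $\lambda_{\max}(S_\varepsilon)/S_{00}\le c_\alpha$ with probability at least $1-\alpha$. If $W_{0,ij}=0$, then $W_0$ is feasible in the definition of $T_{ij}$. On this event, therefore, $\widehat B$ contains only true edges, and no true $H_0(q)$ is rejected.

Now suppose that (A1) holds and $W_{0,ij}\neq0$. By coercivity and Theorem \ref{thm1}(iii), the minimum of $\lambda_{\max}\{R(W)\}$ subject to $W_{ij}=0$ is strictly larger than $\sigma^2$. Almost surely, $(1-o(1))\Sigma\preceq S\preceq(1+o(1))\Sigma$. So $T_{ij}$ converges to a limit larger than one, whereas $c_\alpha\to1$. All true edges are thus included in $\widehat B$ with probability tending to one.
\eop

\subsection{Proof of Proposition \ref{prop2}}

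The errors are functions of $X$, so they are defined under every coupling. The choice $Z=\varepsilon/\sigma$ is feasible and has value $\sigma$.

Take any feasible coupling with $\Mean(X_jZ_j)\ge\sigma$ for all $j$, and proceed along a causal ordering. Suppose $Z_i=\varepsilon_i/\sigma$ for all ancestors $i$ of $j$. Then $f_j(X_{\mathrm{pa}(j)})$ is a square-integrable function of $Z_{-j}$, so it is orthogonal to $Z_j$. Hence
\[
\sigma\le\Mean(X_jZ_j)=\Mean(\varepsilon_jZ_j)\le\sigma(\Mean Z_j^2)^{1/2}\le\sigma .
\]
Equality in the Cauchy--Schwarz inequality gives $Z_j=\varepsilon_j/\sigma$, which completes the induction.
\eop

\end{document}
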